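\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak A}
\newcommand{\hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Dom}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcL}{\mathcal L}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\yb}{\boldsymbol y}
\newcommand{\pb}{\boldsymbol p}
\newcommand{\Pb}{\boldsymbol P}
\newcommand{\Qb}{\boldsymbol Q}
\newcommand{\Ri}{\mathrm R}
\newcommand{\Le}{\mathrm L}
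\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Om}{\Omega}

\begin{document}

\title{A short proof of superselection of direction of motion in
two-dimensional conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dybalski and Tanimoto showed that the infraparticles of certain chiral conformal
field theories have superselected direction of motion. A short proof of their
theorem is given, under the original assumptions. It uses no scattering states:
the asymptotic functionals are computed directly in the charged representation,
by clustering and dominated convergence. The argument also shows that these
functionals converge without time averaging, and it extends to charges which do
not come from a $\mathbb Z_2$ symmetry.
\end{abstract}

\section{Introduction}

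An electron cannot be separated from its cloud of soft photons. It is therefore
expected to be an \emph{infraparticle}, with no sharp mass \cite{Sch63,Bu86},
and its plane waves of different momenta are expected to lie in different
superselection sectors \cite{Bu82}. Such effects can be formulated in the theory
of \emph{particle weights} \cite{BPS91,Po04}, which goes back to Araki and Haag
\cite{AH67}. There one integrates the response of a detector $L^*L$ over space,
in a state $\Psi$ of bounded energy, and studies
\begin{equation}\label{response}
\int d\xb\,\|L(t,\xb)\Psi\|^2
\end{equation}
for large $t$. The limit points of time averages of (\ref{response}) are positive
quadratic forms in $L$. Their GNS representations record the charges and momenta
of the outgoing particles.

Dybalski and Tanimoto \cite{DT12} found local, relativistic theories in which the
sign of the momentum is superselected. They start from two vacuum nets on the
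real line, each with a $\mathbb Z_2$ symmetry, and let the tensor product of the
fixed-point nets act on the product $\K_{1,\odd}\otimes\K_{2,\odd}$ of the odd
subspaces. Their main result, \cite[Theorem~3.10]{DT12},\footnote{Statements of
\cite{DT12} are numbered as in the arXiv version.} says that the right-moving
plane waves of this theory belong to a representation $\pi_\Ri$ on
$\K_{1,\odd}\otimes\K_{2,\ev}$, and the left-moving ones to an inequivalent
representation $\pi_\Le$ on $\K_{1,\ev}\otimes\K_{2,\odd}$.

The difficult step is to find the limit of (\ref{response}). In \cite{DT12} the
charged theory is embedded for this purpose into a larger vacuum theory. The
latter is shown to be asymptotically complete in the sense of Buchholz'
scattering theory of waves \cite{Bu75}. The detectors are then evaluated on
scattering states, using the mean ergodic theorem and an estimate of double
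commutators with asymptotic fields \cite[Theorem~2.11 and Appendix~A]{DT12}.
Later work on massless infraparticles in two dimensions has addressed asymptotic
completeness \cite{DT13} and interaction \cite{DM21}. We know of no other proof
of the superselection theorem.

In this paper we replace that chain of results by the dominated convergence
theorem. Put $\xb=\pm t+\yb$ on the two halves of the line in (\ref{response}).
At fixed $\yb$ one chiral coordinate of the detector is constant and the other
tends to infinity, so the integrand converges by clustering. To dominate it, take
a vector $\Phi\neq0$ whose energy is too small to trigger the detector. Then
$L(t,\xb)F\Phi$ is controlled by commutators with $F$, and for local $F$ these
decay away from the lightlines, because chiral observables commute also at
timelike distances. The vectors $F\Phi$ are dense by irreducibility, and this is
enough. The resulting formula realizes the GNS space as a space of functions of
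$\yb$, on which the momentum of the particle is $-i\,d/d\yb$. Its sign can then be
read off from the spectrum condition.

Several ingredients are taken from earlier work. The definitions, the form of the
limit and the idea of embedding the GNS representation into a multiple of
$\pi_\Ri\oplus\pi_\Le$ are those of \cite{DT12}. The elementary
Lemmas~\ref{chiral-lemma} and~\ref{detection} are also essentially contained
there, and we prove them again. Low-energy vectors replace the vacuum in a
commutator in the spectral analysis of \cite[Section~4]{DT13}, which draws on
\cite{BF82}. Timelike commutativity is the basis of massless collision theory in
\cite{Bu77}, and of the study of asymptotic vacua in \cite{BW92}.
Lemma~\ref{clustering} is a charged, unaveraged relative of
\cite[Proposition~3.2]{DT12} and of the conditional expectations in \cite{Ta12}.
Detectors are treated as maps into vector-valued $L^2$ functions in \cite{DG14}.
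Our contribution is the direct proof of Proposition~\ref{limit}, together with
the shorter derivation of the theorem from it.

Section~\ref{general} collects the definitions needed to state the result. The
proof occupies Section~\ref{conformal}: we introduce the models in
Subsections~\ref{chiral} and~\ref{charged}, compute the limit in
Subsection~\ref{convergence} and deduce Theorem~\ref{main} in
Subsection~\ref{superselection}. Section~\ref{conclusions} contains closing
remarks. The two appendices supply proofs of known facts which enter already into
the formulation of the theorem, so that no result of \cite{DT12} is assumed.

\section{Particle aspects of two-dimensional theories}\label{general}

\subsection{Preliminaries}

We adopt the framework of \cite{DT12}. Points of $\RR^2$ are written $x=(t,\xb)$.

\begin{definition}
A local net of $C^*$-algebras $(\B,U)$ on $\RR^2$ is an increasing family of
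$C^*$-algebras $\B(\mco)$ on a Hilbert space $\hil$, indexed by bounded open
regions, together with a strongly continuous unitary group
$U(x)=e^{iHt-i\Pb\xb}$, such that:
\begin{enumerate}
\item Algebras of spacelike separated regions commute.
\item The map $A\mapsto A(x):=U(x)AU(x)^*$ takes $\B(\mco)$ onto $\B(\mco+x)$, and
$x\mapsto A(x)$ is norm continuous for $A\in\B(\mco)$.
\item The spectrum of $U$ lies in $V_+=\{(\omega,\pb)\,|\,\omega\ge|\pb|\}$.
\end{enumerate}
Elements of the algebras $\B(\mco)$ are called local, and $\B$ denotes the norm
closure of the set of local operators.
\end{definition}

Let $P_E$ be the spectral projection of $H$ for $[0,E]$. A vector has
\emph{bounded energy} if it lies in some $P_E\hil$.

Suppose that in a representation $\pi$ of $\B$ the translations are implemented
by a continuous unitary group with spectrum in a translate of $V_+$. By
\cite{BB85} there is then exactly one implementing group $U_\pi^{\can}$ in
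$\pi(\B)''$ whose spectrum lies in $V_+$ and has Lorentz invariant lower boundary
on every non-zero $\pi(\B)$-invariant subspace. It is called \emph{canonical}. We
need this only as a definition: in our examples the group is explicit, and its
spectrum on each such subspace is all of $V_+$.

\subsection{Particle weights}

Put $\mco_r=\{|t|+|\xb|<r\}$. An operator $B\in\B$ is \emph{almost local} if its
distance to $\B(\mco_r)$ decays faster than every inverse power of $r$. Its
\emph{energy-momentum transfer} $\Gamma_B$ is the support of the distribution
$p\mapsto\int d^2x\,e^{-ipx}B(x)$, where $px=\omega t-\pb\xb$. The basic property
of this set is that
\begin{equation}\label{transfer}
B\,\hil(\Delta)\subset\hil(\overline{\Delta+\Gamma_B}),
\end{equation}
where $\hil(\Delta)$ is the spectral subspace of $U$ for a closed set $\Delta$
\cite{Ar82}. Let $\mcL_0$ consist of the almost local $B$ for which $\Gamma_B$ is
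compact and disjoint from $V_+$. Let $\mcL$ be the left ideal of finite sums
$\sum_kA_kB_k$ with $A_k\in\B$, $B_k\in\mcL_0$.

\begin{definition}\label{weight}
A non-zero positive sesquilinear form $\psi$ on $\mcL$ is a particle weight if,
for some $q\in V_+$ and all $L_1,L_2\in\mcL$:
\begin{enumerate}
\item $\psi(AL_1,L_2)=\psi(L_1,A^*L_2)$ for $A\in\B$.
\item $\psi(L_1(x),L_2(x))=\psi(L_1,L_2)$ for $x\in\RR^2$.
\item $x\mapsto\psi(L_1,L_2(x))$ is continuous, with Fourier transform supported
in $V_+-q$.
\end{enumerate}
\end{definition}

The GNS space of $\psi$ is generated by vectors $|L\rangle$ with
$\langle L_1|L_2\rangle=\psi(L_1,L_2)$. It carries the representation
$\pi_\psi(A)|L\rangle=|AL\rangle$ and the translations
$U_\psi(x)|L\rangle=|L(x)\rangle$. The \emph{characteristic energy-momentum}
$(Q^0,\Qb)$ of $\psi$ is defined by
\begin{equation}\label{characteristic}
U^{\can}_{\pi_\psi}(x)\,U_\psi(x)^{-1}=e^{iQ^0t-i\Qb\xb}.
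\end{equation}
A non-zero irreducible subrepresentation of $\pi_\psi$ is \emph{right-moving} if
it acts within the spectral subspace $\Qb\ge0$, and \emph{left-moving} if it acts
within the spectral subspace $\Qb<0$.

\subsection{Asymptotic functionals}

The integral (\ref{response}) is finite by the following bound, which underlies
the definition of asymptotic functionals. Its short proof is recalled in
Appendix~\ref{appA}.

\begin{theorem}[\cite{Bu90}]\label{bound}
For $L\in\mcL$ and $E\ge0$ there is a constant $c$ such that
\[
\int d\xb\,\|L(t,\xb)\Psi\|^2\le c^2\|\Psi\|^2,\qquad \Psi\in P_E\hil,\ t\in\RR.
\]
\end{theorem}

Fix $0<\varepsilon<1$ and a probability density $h\in C_0^\infty(\RR)$, and let
$h_T(t)=T^{-\varepsilon}h(T^{-\varepsilon}(t-T))$. For $\Psi$ of bounded energy,
an \emph{asymptotic functional} $\psi_\Psi^{\out}$ is any pointwise limit point,
as $T\to\infty$, of the forms
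\begin{equation}\label{approximants}
(L_1,L_2)\mapsto\int dt\,h_T(t)\int d\xb\,(L_1(t,\xb)\Psi|L_2(t,\xb)\Psi).
\end{equation}
The net \emph{describes infraparticles} if some $\psi_\Psi^{\out}$ is non-zero,
although at least one of the spaces $\ker(H\mp\Pb)$ contains only translation
invariant vectors.

\begin{definition}\label{direction}
The infraparticles have superselected direction of motion if the forms
$\psi_\Psi^{\out}$, with $\Psi\neq0$ of bounded energy, are particle weights, and
for any two of them, $\psi$ and $\psi'$:
\begin{enumerate}
\item $\pi_\psi$ is of type I with atomic center, and has a right-moving as well
as a left-moving irreducible subrepresentation.
\item Right-moving irreducible subrepresentations of $\pi_\psi$ are inequivalent
to left-moving ones of $\pi_{\psi'}$.
\end{enumerate}
\end{definition}

\section{Particle aspects of chiral theories}\label{conformal}

\subsection{Preliminaries}\label{chiral}

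\begin{definition}
A local net of von Neumann algebras $(\A,V)$ on $\RR$ is an increasing family of
von Neumann algebras $\A(\I)$ on a Hilbert space $\K$, indexed by bounded open
intervals, together with a strongly continuous unitary group $V(s)=e^{isT}$, such
that:
\begin{enumerate}
\item Algebras of disjoint intervals commute.
\item $\beta_s:=\mathrm{Ad}\,V(s)$ takes $\A(\I)$ onto $\A(\I+s)$.
\item The spectrum of $T$ is $\RR_+=[0,\infty)$.
\end{enumerate}
It is a vacuum net if $\ker T=\CC\Om$ for a unit vector $\Om$ which is cyclic
(hence, by locality, also separating) for every $\A(\I)$.
\end{definition}

Two nets $(\A_j,V_j)$ on $\RR$ determine a \emph{regular chiral net} $(\B,U)$ on
$\K_1\otimes\K_2$. Its translations are
\begin{equation}\label{translations}
U(t,\xb)=V_1\Big(\frac{t-\xb}{\sqrt2}\Big)\otimes V_2\Big(\frac{t+\xb}{\sqrt2}\Big),
\qquad\text{so that}\quad H+\Pb=\sqrt2\,T_1,\quad H-\Pb=\sqrt2\,T_2 .
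\end{equation}
In the coordinates $(t\mp\xb)/\sqrt2$ a double cone is a product
$\I_1\times\I_2$, and one assigns to it the von Neumann tensor product
$\A_1(\I_1)\otimes\A_2(\I_2)$. The double cones inside $\mco$ generate a von
Neumann algebra, and $\B(\mco)$ consists of those of its elements on which the
translations act norm continuously. Locality of the two components gives
\begin{equation}\label{huygens}
[\B(\mco_r+x),\B(\mco_r)]=0\quad\text{if}\quad
d(x):=\min_\pm|t\pm\xb|=\big||t|-|\xb|\big|\ge2r .
\end{equation}

\subsection{Charged representations}\label{charged}

Let $(\A,V)$ be a vacuum net with a $\mathbb Z_2$ symmetry, that is, a unitary $W$
with
\[
W\A(\I)W^*\subset\A(\I),\quad WV(s)=V(s)W,\quad W\Om=\Om,\quad W^2=I,\quad
\mathrm{Ad}\,W\neq\mathrm{id}.
\]
Put $\A_\ev(\I)=\A(\I)\cap\{W\}'$, $\K_\ev=\ker(W-I)$ and $\K_\odd=\ker(W+I)$. The
following standard facts are proved in Appendix~\ref{appB}.

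\begin{lemma}\label{chiral-lemma}
\begin{enumerate}
\item[(a)] $\A_\ev$ acts irreducibly on $\K_\ev$ and on $\K_\odd\neq\{0\}$.
\item[(b)] For $A\in\A(\I)$, $\beta_s(A)\to(\Om|A\Om)I$ weakly as $s\to\infty$.
\item[(c)] Restriction to $\K_\odd$ is injective on each $\A_\ev(\I)$.
\item[(d)] The spectrum of $T$ is $\RR_+$ both on $\K_\ev$ and on $\K_\odd$.
\end{enumerate}
\end{lemma}

Thus the restriction $(\hat\A,\hat V)$ of $(\A_\ev,V)$ to $\hat\K:=\K_\odd$ is an
irreducible net on $\RR$ without non-zero invariant vectors. By (c), the formula
$\pi_\ev(A|_{\K_\odd})=A|_{\K_\ev}$ defines an irreducible representation of
$\hat\A$, normal on each $\hat\A(\I)$. It is covariant under $V|_{\K_\ev}$, and
(b) becomes
\begin{equation}\label{cluster-one}
\beta_s(A)\to(\Om|\pi_\ev(A)\Om)\,I\quad\text{weakly on $\hat\K$ as }s\to\infty,
\qquad A\in\hat\A(\I).
\end{equation}

Now take two vacuum nets with $\mathbb Z_2$ symmetries, labelled by $j=1,2$. Let
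$(\hat\B,\hat U)$ be the regular chiral net of $(\hat\A_1,\hat V_1)$ and
$(\hat\A_2,\hat V_2)$, acting on $\hat\hil=\hat\K_1\otimes\hat\K_2$. For the rest
of this section $\mcL$, $H$, $P_E$ refer to this net. It has the locally normal
representations
\[
\pi_\Ri=\mathrm{id}\otimes\pi_{2,\ev}\ \text{ on }\
\hil_\Ri=\hat\K_1\otimes\K_{2,\ev},\qquad
\pi_\Le=\pi_{1,\ev}\otimes\mathrm{id}\ \text{ on }\
\hil_\Le=\K_{1,\ev}\otimes\hat\K_2,
\]
with translations $U_\Ri$, $U_\Le$ given by (\ref{translations}).

\begin{lemma}\label{sectors}
The defining representation of $\hat\B$ and the representations $\pi_\Ri$,
$\pi_\Le$ are irreducible. The groups $\hat U$, $U_\Ri$, $U_\Le$ have spectrum
$V_+$ and are canonical. Moreover, $\pi_\Ri$ and $\pi_\Le$ are inequivalent.
\end{lemma}

\begin{proof}
Smearing a product $A_1\otimes A_2$ of local operators over small translations
approximates it $\sigma$-weakly by elements of a fixed $\hat\B(\mco)$. So
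irreducibility follows from Lemma~\ref{chiral-lemma}~(a), and the second claim
from Lemma~\ref{chiral-lemma}~(d). A unitary equivalence of $\pi_\Ri$ and
$\pi_\Le$ would intertwine the canonical translations. But $t\mapsto U_\Ri(t,t)$
fixes $\hat\K_1\otimes\Om_2$, whereas
$t\mapsto U_\Le(t,t)=I\otimes\hat V_2(\sqrt2t)$ fixes only zero.
\end{proof}

\subsection{Convergence of asymptotic functionals}\label{convergence}

We define linear isometries $\Psi\mapsto\Psi_\Ri\in\hil_\Ri\otimes\hat\K_2$ and
$\Psi\mapsto\Psi_\Le\in\hil_\Le\otimes\hat\K_1$ on $\hat\hil$ by
\[
(\xi\otimes\eta)_\Ri=(\xi\otimes\Om_2)\otimes\eta,\qquad
(\xi\otimes\eta)_\Le=(\Om_1\otimes\eta)\otimes\xi .
\]
Operators on $\hil_\Ri$ and $\hil_\Le$ are understood to act trivially on the last
factor. These vectors describe $\Psi$ as seen from far along the two lightlines.

\begin{lemma}\label{clustering}
For $X\in\hat\B$ and $\Psi,\Psi'\in\hat\hil$,
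\[
\lim_{t\to\infty}(\Psi|X(t,t)\Psi')=(\Psi_\Ri|\pi_\Ri(X)\Psi'_\Ri),\qquad
\lim_{t\to\infty}(\Psi|X(t,-t)\Psi')=(\Psi_\Le|\pi_\Le(X)\Psi'_\Le).
\]
\end{lemma}

\begin{proof}
By linearity and uniform boundedness we may take $\Psi=\xi\otimes\eta$,
$\Psi'=\xi'\otimes\eta'$ and $X\in\hat\A_1(\I_1)\otimes\hat\A_2(\I_2)$. Let
$Y\in\hat\A_2(\I_2)$ be the slice of $X$ obtained by applying
$(\xi|\,\cdot\,\xi')$ to the first factor. By (\ref{cluster-one}),
\[
(\Psi|X(t,t)\Psi')=(\eta|\beta_{\sqrt2t}(Y)\eta')\ \longrightarrow\
(\eta|\eta')\,(\Om_2|\pi_{2,\ev}(Y)\Om_2)=(\Psi_\Ri|\pi_\Ri(X)\Psi'_\Ri).
\]
The last equality holds for $X=A_1\otimes A_2$, hence in general by normality.
The second limit is obtained by exchanging the factors.
\end{proof}

Given $\Psi\in\hat\hil$, we associate with each $L\in\mcL$ two bounded, continuous,
vector-valued functions of $\yb\in\RR$:
\begin{equation}\label{J}
J_\Ri(L)(\yb)=\pi_\Ri(L)\,U_\Ri(0,\yb)^*\Psi_\Ri,\qquad
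J_\Le(L)(\yb)=\pi_\Le(L)\,U_\Le(0,\yb)^*\Psi_\Le .
\end{equation}
The next proposition is the central step of the paper.

\begin{proposition}\label{limit}
If $\Psi$ has bounded energy and $L\in\mcL$, then the functions (\ref{J}) are
square-integrable and
\begin{equation}\label{limit-formula}
\lim_{t\to\infty}\int d\xb\,\|L(t,\xb)\Psi\|^2
=\int d\yb\,\big(\|J_\Ri(L)(\yb)\|^2+\|J_\Le(L)(\yb)\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $L=\sum_kA_kB_k$ with $B_k\in\mcL_0$. For any $\Psi\in\hat\hil$ denote the
integrals on the left and right of (\ref{limit-formula}) by $n_t(\Psi)^2$ and
$n(\Psi)^2$. Splitting the first one at $\xb=0$, we have for $t>0$
\begin{equation}\label{split}
n_t(\Psi)^2=\int_{-t}^{\infty}d\yb\,\|L(t,t+\yb)\Psi\|^2
+\int_{-\infty}^{t}d\yb\,\|L(t,-t+\yb)\Psi\|^2 .
\end{equation}
By Lemma~\ref{clustering} with $X=(L^*L)(0,\yb)$, the integrands tend to
$\|J_\Ri(L)(\yb)\|^2$ and $\|J_\Le(L)(\yb)\|^2$. In both integrals
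$d(t,\pm t+\yb)=|\yb|$. So dominated convergence gives $n_t\to n$ on the subspace
\[
\Dom=\big\{\,\Psi\in\hat\hil\ \big|\ \sup\nolimits_x\,(1+d(x))\,\|L(x)\Psi\|<\infty\,\big\}.
\]

This subspace is dense. Indeed, the sets $\Gamma_{B_k}$ have positive distance
from $V_+$, so by (\ref{transfer}) there is $\delta>0$ with $B_k(x)P_\delta=0$ for
all $k$ and $x$. As $0$ lies in the spectrum of $\hat U$, we can pick
$0\neq\Phi\in P_\delta\hat\hil$. For local $F$,
\[
\|L(x)F\Phi\|\le\sum_k\|A_k\|\,\|[B_k(x),F]\|\,\|\Phi\|\le\frac{C}{1+d(x)},
\]
where we approximated $B_k$ in $\hat\B(\mco_{d(x)/2})$ and used (\ref{huygens}).
Thus $\Dom$ contains the vectors $F\Phi$, which are dense by irreducibility.

Next, $g(H)\Dom\subset\Dom$ for $g\in C_0^\infty(\RR)$. This holds because $g(H)$
is an integral of $e^{isH}$ against a Schwartz function, while
\[
\|L(t,\xb)e^{isH}\Psi\|=\|L(t-s,\xb)\Psi\|,\qquad
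1+d(t,\xb)\le(1+|s|)\big(1+d(t-s,\xb)\big).
\]
Taking $g=1$ on $[0,E]$ and $g=0$ above $E+1$, we see that every
$\Psi\in P_E\hat\hil$ is a limit of vectors $\Psi'\in\Dom\cap P_{E+1}\hat\hil$.
On $P_{E+1}\hat\hil$ the $n_t$ are seminorms bounded by $c\|\cdot\|$, by
Theorem~\ref{bound}. The same holds for $n$, by Fatou's lemma applied to
(\ref{split}). Hence
$\limsup_{t\to\infty}|n_t(\Psi)-n(\Psi)|\le2c\|\Psi-\Psi'\|$, which is
arbitrarily small.
\end{proof}

Both terms in (\ref{limit-formula}) are really present. This follows by the usual
argument, cf.\ \cite{BF82} and \cite[Lemma~A.1]{DT12}.

\begin{lemma}\label{detection}
If $\Psi\neq0$, then neither $J_\Ri$ nor $J_\Le$ vanishes identically on $\mcL$.
\end{lemma}

\begin{proof}
Let $A(f)=\int ds\,f(s)\beta_s(A)$, where $A$ is a local operator of $\hat\A_1$
and $\tilde f(p)=\int ds\,e^{ips}f(s)$ belongs to $C_0^\infty((-\infty,0))$. Then
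$A(f)\otimes I$ is almost local and its transfer is a compact subset of
$\{(p,p)\,|\,p<0\}$, so it lies in $\mcL_0$. Since
$\|J_\Ri(A(f)\otimes I)(0)\|=\|(A(f)\otimes I)\Psi\|$, it suffices to show that
the common kernel of all $A(f)$ in $\hat\K_1$ is zero.

This kernel is closed and $\hat V_1$-invariant, and $T_1$ is injective on
$\hat\K_1$. If the kernel were non-zero, it would therefore contain some
$\xi\neq0$ with spectral support in an interval $[2\delta,M]$, $\delta>0$. By
Lemma~\ref{chiral-lemma}~(d) and (a), there are $\eta\in\hat\K_1$ with spectral
support in $[0,\delta]$ and a local $A$ with $(\eta|A\xi)\neq0$. For $\tilde f=1$
near $[-M,-\delta]$ we get $(\eta|A(f)\xi)=(\eta|A\xi)\neq0$, a contradiction.
The case of $J_\Le$ is symmetric.
\end{proof}

\subsection{Superselection of direction of motion}\label{superselection}

We can now prove \cite[Theorem~3.10]{DT12}.

\begin{theorem}\label{main}
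Let $(\hat\B,\hat U)$ be the net of Subsection~\ref{charged} and let
$\Psi\in\hat\hil$ be a non-zero vector of bounded energy. Then
$\psi=\psi_\Psi^{\out}$ is unique and is a particle weight. There are non-zero
Hilbert spaces $\N_\Ri$, $\N_\Le$ such that
\begin{equation}\label{decomposition}
\pi_\psi\simeq(\pi_\Ri\otimes I_{\N_\Ri})\oplus(\pi_\Le\otimes I_{\N_\Le}),
\end{equation}
and the two summands act on the spectral subspaces $\Qb\ge0$ and $\Qb<0$,
respectively.

In particular, $\pi_\psi$ is of type I with atomic center. It has right-moving
irreducible subrepresentations, all equivalent to $\pi_\Ri$, and left-moving
ones, all equivalent to $\pi_\Le$. The net describes infraparticles with
superselected direction of motion.
\end{theorem}

\begin{proof}
We regard $J(L):=J_\Ri(L)\oplus J_\Le(L)$ as a vector in
\[
\big(\hil_\Ri\otimes L^2(\RR;\hat\K_2)\big)\oplus
\big(\hil_\Le\otimes L^2(\RR;\hat\K_1)\big),
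\]
on which $\hat\B$ acts by $\pi=(\pi_\Ri\otimes I)\oplus(\pi_\Le\otimes I)$. The
support of $h_T$ moves to $+\infty$, so by Proposition~\ref{limit} and
polarization the forms (\ref{approximants}) converge to
\[
\psi(L_1,L_2)=(J(L_1)|J(L_2)).
\]
Since $J(AL)=\pi(A)J(L)$, condition~1 of Definition~\ref{weight} holds, and
$|L\rangle\mapsto J(L)$ identifies $\pi_\psi$ with the restriction of $\pi$ to
$\overline{J(\mcL)}$. By Lemma~\ref{sectors} and Schur's lemma, every projection
in $\pi(\hat\B)'$ has the form $(I\otimes e_\Ri)\oplus(I\otimes e_\Le)$. Hence
\begin{equation}\label{range}
\overline{J(\mcL)}=(\hil_\Ri\otimes\N_\Ri)\oplus(\hil_\Le\otimes\N_\Le)
\end{equation}
for closed subspaces $\N_\Ri$, $\N_\Le$ of the two $L^2$ spaces. Both are non-zero
by Lemma~\ref{detection}. This gives $\psi\neq0$ and (\ref{decomposition}).

We turn to the translations. Let $D=-i\,d/d\yb$, so that
$(e^{iaD}\phi)(\yb)=\phi(\yb+a)$. The vector $\Psi_\Ri$ is fixed by $U_\Ri(t,t)$,
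and $\Psi_\Le$ by $U_\Le(t,-t)$. Thus (\ref{J}) yields
\begin{equation}\label{covariance}
J(L(x))=\Big[\big(U_\Ri(x)\otimes e^{i(\xb-t)D}\big)\oplus
\big(U_\Le(x)\otimes e^{i(\xb+t)D}\big)\Big]J(L).
\end{equation}
Let $\Psi\in P_E\hat\hil$. By (\ref{translations}) we have $0\le T_j/\sqrt2\le H$
and
\[
U_\Ri(0,\yb)^*\Psi_\Ri=\big(e^{i\yb T_1/\sqrt2}\Psi\big)_\Ri,\qquad
U_\Le(0,\yb)^*\Psi_\Le=\big(e^{-i\yb T_2/\sqrt2}\Psi\big)_\Le .
\]
So the Fourier transforms of $J_\Ri(L)$ and $J_\Le(L)$ are supported in $[0,E]$
and $[-E,0]$, respectively. As $D$ has no kernel, it follows that
\begin{equation}\label{signs}
0<D\le E\ \text{ on }\N_\Ri,\qquad -E\le D<0\ \text{ on }\N_\Le .
\end{equation}
The bracket in (\ref{covariance}) is a continuous unitary group which preserves
(\ref{range}). By (\ref{signs}) its spectrum there lies in
$V_+-\{(|\pb|,\pb)\,|\,|\pb|\le E\}\subset V_+-(2E,0)$. Thus $\psi$ is a particle
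weight, and this group is $U_\psi$.

The group $(U_\Ri\otimes I)\oplus(U_\Le\otimes I)$ also implements the
translations on (\ref{range}). It lies in
$\pi_\psi(\hat\B)''\cong B(\hil_\Ri)\oplus B(\hil_\Le)$ and has spectrum $V_+$ in
every non-zero subrepresentation, so it is $U^{\can}_{\pi_\psi}$. Comparing
(\ref{covariance}) with (\ref{characteristic}), we obtain
\[
\Qb=D ,
\]
and (\ref{signs}) identifies the spectral subspaces of $\Qb$ as claimed.

The algebra $B(\hil_\Ri)\oplus B(\hil_\Le)$ is of type I with center $\CC^2$.
Every irreducible subrepresentation of $\pi_\Ri\otimes I$ is equivalent to
$\pi_\Ri$, and likewise for $\pi_\Le$. These two representations are inequivalent
and do not depend on $\Psi$, so both conditions of Definition~\ref{direction}
hold. Finally, $\ker(H\mp\Pb)=\{0\}$ by (\ref{translations}) while $\psi\neq0$,
so the net describes infraparticles.
\end{proof}

\begin{remark}\label{general-sectors}
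The symmetry $W$ has played no role since (\ref{cluster-one}). Theorem~\ref{main}
therefore holds for any two irreducible nets $(\hat\A_j,\hat V_j)$ without
invariant vectors which have locally normal vacuum representations satisfying
(\ref{cluster-one}). For example, let $\rho$ be a locally normal, M\"obius
covariant, positive energy representation of a non-trivial M\"obius covariant net
$\A$ on $S^1=\RR\cup\{\infty\}$. Assume that its restriction to $\RR$ is
irreducible and has no translation invariant vectors. Then $\hat\A=\rho(\A)$
qualifies. Indeed, the local algebras are factors \cite{GF93}, so $\rho$ is
injective on them and $\rho^{-1}$ can serve as $\pi_\ev$. Dilation covariance
forces the spectra to be $\RR_+$. Lastly, for large $s$ the operators
$\beta_s(A)$ lie in the algebra of a single interval around $\infty$, on which
$\rho$ is normal, so (\ref{cluster-one}) follows from clustering in the vacuum.
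\end{remark}

\section{Conclusions and outlook}\label{conclusions}

The proof gives a simple picture of the effect found in \cite{DT12}. A detector
which follows one lightline keeps the charge of one chiral component in view and
sees the other component in its vacuum. At late times only such detectors respond.
Each direction of motion thus comes with its own representation. Along the way we
saw that the time average in (\ref{approximants}) is unnecessary in these models
and that the charges need not come from a symmetry group.

The majorant in Proposition~\ref{limit} required only irreducibility, vectors of
arbitrarily small energy and the commutativity (\ref{huygens}). The tensor product
structure was used there just to find the pointwise limits. It would be
interesting to determine these limits in charged sectors of conformal theories
which are not chiral.

\appendix

\section{Proof of Theorem~\ref{bound}}\label{appA}

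The argument is due to Buchholz \cite{Bu90}. Since $e^{itH}$ preserves $P_E\hil$,
we may set $t=0$. By the triangle inequality we may take $L=B\in\mcL_0$. The
half-planes $\omega\pm\pb<0$ cover the complement of $V_+$. After a smooth
partition of unity on $\Gamma_B$, which preserves almost locality, we may thus
assume that $\Gamma_B\subset\{\omega\pm\pb\le-\delta\}$ for one sign and some
$\delta>0$.

Write $B_{\xb}=B(0,\xb)$ and let $\hil_n$ be the spectral subspace
$H\pm\Pb\le(n-1)\delta$. Then $\hil_0=\{0\}$, $B_{\xb}\hil_n\subset\hil_{n-1}$ by
(\ref{transfer}), and $P_E\hil\subset\hil_n$ for large $n$. By almost locality,
$\kappa=\int d\xb\,\|[B,B_{\xb}^*]\|$ is finite. For a compact interval $K$ let
$C=\int_Kd\xb\,B_{\xb}^*B_{\xb}$, and let $c_n$ be the supremum of $(\Psi|C\Psi)$
over the unit ball of $\hil_n$. For $\Psi$ in this ball the Cauchy--Schwarz
inequality gives
\begin{align*}
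(\Psi|C\Psi)^2\le\|C\Psi\|^2
&=\int_{K^2}d\xb\,d\yb\,\Big\{(B_{\xb}\Psi|[B_{\xb},B_{\yb}^*]B_{\yb}\Psi)
+(B_{\yb}B_{\xb}\Psi|B_{\xb}B_{\yb}\Psi)\Big\}\\
&\le\kappa\,(\Psi|C\Psi)+\int_{K^2}d\xb\,d\yb\,\|B_{\yb}B_{\xb}\Psi\|^2
\le(\kappa+c_{n-1})\,(\Psi|C\Psi).
\end{align*}
Hence $c_n\le n\kappa$, independently of $K$. \qed

\section{Proof of Lemma~\ref{chiral-lemma}}\label{appB}

Parts (c) and (d) follow the ideas of \cite[Appendix~B]{DT12}. We first recall why
$\A$ is irreducible. If $X\in\A'$ and $A$ is local, then
$(X^*\Om|V(s)A\Om)=(A^*\Om|V(-s)X\Om)$. The two sides have frequencies in $\RR_+$
and $-\RR_+$, so they are constant. Thus $X^*\Om\in\ker T=\CC\Om$, and $X$ is a
scalar by cyclicity of $\Om$.

(a) The weakly continuous map $X\mapsto\frac12(X+WXW)$ takes $\A(\I)$ onto
$\A_\ev(\I)$. Hence $\A_\ev''=\{W\}'=B(\K_\ev)\oplus B(\K_\odd)$, and
$\K_\odd\neq\{0\}$ because $W\neq I$.

(b) Any weak limit point of $\beta_s(A)$ commutes with all local operators, so it
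is a scalar. Its expectation value in $\Om$ is $(\Om|A\Om)$.

(c) Since $\mathrm{Ad}\,W\neq\mathrm{id}$, there is a local $F\neq0$ with
$WFW=-F$. If $A\in\A_\ev(\I)$ vanishes on $\K_\odd$, then for large $s$
\[
0=\|A\beta_s(F)\Om\|^2=(A^*A\Om|\beta_s(F^*F)\Om)\ \longrightarrow\
\|A\Om\|^2\,\|F\Om\|^2 .
\]
As $\Om$ is separating for local algebras, $A=0$.

(d) There are non-scalar local operators of either parity: $F$ is odd, and even
ones exist because $W\in\A_\ev''$. So for either parity we can choose a local
$A=A^*\neq0$ with $(\Om|A\Om)=0$. The spectral measure $\mu$ of $T$ in $A\Om$ is
non-zero and carried by $(0,\infty)$. By locality the function
\[
(\Om|[A,\beta_s(A)]\Om)=\int d\mu(p)\,\big(e^{isp}-e^{-isp}\big)
\]
has compact support. Hence $\mu$ has a real-analytic density on $(0,\infty)$, and
its support is all of $\RR_+$. \qed

\end{document}
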